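\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=25mm, left=30mm, right=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\sums}{\sideset{}{^{*}}\sum}
\newcommand{\sumf}{\sideset{}{^{\flat}}\sum}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Simple zeros on the critical line for almost all moduli\\ and almost all Dirichlet characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove that, for almost every modulus $q$, at least $84.96\%$ of the zeros of the primitive Dirichlet $L$-functions modulo $q$ up to height $q^{\delta}$ are simple and on the critical line. We also prove that almost every individual Dirichlet $L$-function has at least $67.25\%$ of its zeros of small height simple and on the critical line. Both results improve a theorem of Sono, who obtained $60.44\%$ after averaging over characters and conductors. The main ingredient is an asymptotic formula, valid for almost all $q$, for the mean square of character sums over primes of length up to $q^{10/7-\eps}$.
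\end{abstract}

\section{Introduction}

Let $\chi$ be a primitive character to a modulus $q>1$. For an interval $I$, let $N(I,\chi)$ be the number of zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $0<\beta<1$ and $\gamma\in I$, counted with multiplicity. For $U\geq 1$ we have the classical formula
\begin{equation}\label{count}
N([t,t+U),\chi)=\frac{U}{2\pi}\log\bigl(q(1+|t|)\bigr)+O\Bigl(\log\bigl(q(1+|t|)\bigr)+U\log 2U\Bigr).
\end{equation}
Let $N_{0}(I,\chi)$ count those zeros with $\beta=1/2$, and $N_{0}'(I,\chi)$ those which are also simple. The three numbers are conjectured to be equal.

For the Riemann zeta-function, Selberg \cite{Se} found a positive proportion of the zeros on the critical line. Levinson \cite{Le} obtained one third and Conrey \cite{Co} two fifths. Recently Alp\"oge and Furman \cite{AF} made Montgomery's pair correlation argument \cite{M2} unconditional and showed that $67.25\%$ of the zeros are simple and critical (see also \cite{La}, and \cite{Kn} for $67.35\%$). Their theorem applies to each fixed $L(s,\chi)$ as the height tends to infinity.

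When the height is small compared with the conductor, the known results concern averages. We write $*$ for a sum over primitive characters (or over reduced residues) and $\flat$ for a sum over even primitive characters. The numbers of these characters modulo $q$ are $\varphi^{*}(q)$ and $\varphi^{\flat}(q)$. For a smooth weight $W\geq 0$ supported in $[1,2]$, set
\[
{\cal N}(T,Q)=\sum_{q}W\Bigl(\frac{q}{Q}\Bigr)\sumf_{\chi \bmod q}N([T,2T),\chi),
\]
and define ${\cal N}_{0}$ and ${\cal N}_{0}'$ similarly. Following work of Conrey, Iwaniec and Soundararajan \cite{CIS2}, Sono \cite{So2} used Levinson's method to prove
\begin{equation}\label{sono}
{\cal N}_{0}'(T,Q)\geq 0.6044\,{\cal N}(T,Q),\qquad {\cal N}_{0}(T,Q)\geq 0.6107\,{\cal N}(T,Q)
\end{equation}
for $(\log Q)^{2}\leq T\leq(\log Q)^{A}$. Hua and Yang \cite{HY} obtained the proportion $0.6725$ of simple critical zeros on average over the characters to one prime modulus. The proportion $0.811$ is stated in \cite[Remark 7.2]{AF} for an average over characters and conductors. Under the Generalized Riemann Hypothesis (GRH), such double averages give the proportions $11/12$ \cite{CLLR}, $0.9322$ \cite{So1} and $0.9350$ \cite{CGL,Xu} of simple zeros. Proofs of GRH have lately been announced (see \cite{Li}), but we do not use them.

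A bound for an average permits a positive proportion of its terms to be much smaller. Our purpose is to remove the averages from (\ref{sono}) and at the same time to increase the constants. We begin with the average over $q$.

\begin{thm}\label{T1}
There are absolute constants $\delta>0$ and $T_{0}$ such that all but $O(Q^{1-\delta})$ moduli $q\leq Q$ have the following property. For every interval $I\subset[-q^{\delta},q^{\delta}]$ of length at least $T_{0}$,
\[
\sumf_{\chi \bmod q}N_{0}'(I,\chi)\geq 0.8496\sumf_{\chi \bmod q}N(I,\chi).
\]
The same holds for the odd primitive characters.
\end{thm}

In particular the conclusion holds for almost all primes $q$. Also, both constants in (\ref{sono}) may be replaced by $0.8496-o(1)$, throughout $T_{0}\leq T\leq Q^{\delta}/2$. Our second theorem involves no average at all.

\begin{thm}\label{T2}
Let $I=I(Q)\subset[-Q^{o(1)},Q^{o(1)}]$ be an interval whose length tends to infinity with $Q$. Then all but $o(Q^{2})$ primitive characters of conductor at most $Q$ satisfy
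\[
N_{0}'(I,\chi)\geq 0.6725\,N(I,\chi).
\]
\end{thm}

In place of a mollified moment we use a mean square of sums over primes. Let $V$ be supported in $[1/2,2]$. It may depend on $Q$, provided that for each fixed $j$ we have $V^{(j)}\ll_{j}1$ when $Q$ is large. Put $\|V\|^{2}=\int|V(x)|^{2}dx/x$ and
\[
u(x)=x^{-1/2-it}V(x/X),\qquad P(\chi;X,t,V)=\sum_{p}\chi(p)u(p)\log p .
\]

\begin{thm}\label{T3}
Fix $\lambda<10/7$. There is $\delta>0$ such that, for $1\leq X\leq Q^{\lambda}$, $|t|\leq Q^{\delta}$, $Q\leq q\leq 2Q$ and $q\not\equiv 2 \pmod 4$,
\begin{equation}\label{ms}
\frac{1}{\varphi^{\flat}(q)}\sumf_{\chi \bmod q}|P(\chi;X,t,V)|^{2}
=\|V\|^{2}\log\min\bigl(X,\,q(1+|t|)\bigr)+O\bigl((\log\log Q)^{5}+E(q)\bigr),
\end{equation}
where $E(q)=E(q;X,t,V)\geq 0$ satisfies $\sum_{q}E(q)\ll Q^{1-\delta}$. The same holds for the odd primitive characters.
\end{thm}

This is a smoothed form, for primitive characters, of Hooley's conjecture on the variance of primes in progressions, for almost all $q\geq X^{7/10+\eps}$. For the classical variance, Friedlander and Goldston \cite{FG} reached almost all $q\geq X^{3/4+\eps}$ under GRH. Besides classical tools, the proofs of Theorems \ref{T1} and \ref{T3} use the following recent result. It is not needed for Theorem \ref{T2}.

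\begin{thm}[OpenAI \cite{Op}]\label{T4}
No Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\Re(s)>7/8$.
\end{thm}

The proof of Theorem \ref{T3} has two steps. In Section 3 we bound the second moment over $q$ of the mean square, for moduli up to $X^{7/10}$. In Section 4 a dilation argument turns this upper bound into a power saving for the variance at all larger moduli. The passage from primes to zeros, in Section 2, rests on the method of \cite{AF}.

One would like Theorem \ref{T3} for all $\lambda<2$, which would give $0.9322$ in Theorem \ref{T1}. We have not been able to prove this. The exponent $10/7$ is imposed in Section 3 by products of five Dirichlet polynomials of equal length.

\section{Counting simple critical zeros}

Throughout the paper $\LL=\log Q$, $e(x)=e^{2\pi ix}$, $x^{+}=\max(x,0)$, and $\|\theta\|$ is the distance from a real number $\theta$ to the nearest integer. We use the following inequality.

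\begin{lem}[{\cite[Lemma 3.2]{AF}}]\label{rank}
Let $A_{1},A_{2}$ be Hermitian matrices. Suppose that $A_{1}$ is positive semi-definite of rank at most $r$, and that $A_{2}$ has at most $b$ positive eigenvalues. Then
\[
r\geq 2\tr A_{1}+4\tr A_{2}-4b-\|A_{1}+A_{2}\|_{\mathrm{HS}}^{2}.
\]
\end{lem}

Fix a small $\eps>0$ and $1/2\leq\lambda\leq 3/2$. Let $\nu$ be an even function supported in $[-\lambda/2,\lambda/2]$ with $0\leq\nu\leq 3$ and $\int\nu=1$, and put $g=\nu*\nu$. Choose a smooth $w_{1}$, compactly supported in $(0,1)$, with $0\leq w_{1}\leq 1$ and $\int w_{1}\geq 1-\eps$. Let $U$ be a constant which is large in terms of $\eps$ and $w_{1}$, and let $Q$ be large in terms of $U$. Put
\[
b(z)=c\Bigl(\frac{\sin z}{z}\Bigr)^{2M},\qquad M=\lfloor\eps\LL/2\rfloor,\qquad w(z)=\int w_{1}(x/U)\,b(z-x)\,dx,
\]
where $c\ll\LL$ is chosen so that $\int b=1$. The function $w$ is entire and $0\leq w\leq 1$ on $\mathbb{R}$. Its transform $\widehat{w}(y)=(2\pi)^{-1}\int w(x)e^{-ixy}dx$ vanishes for $|y|\geq\eps\LL$.

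Take a smooth $\beta\geq 0$ supported in $[-1/3,1/3]$ with $\sum_{j\in\mathbb{Z}}\beta(y-j/2)=1$, and put $V_{j}(x)=\beta(\log x)\widehat{w}(\log x+j/2)$. Since each moment of $b$ is bounded, the functions $(1+j^{2})V_{j}$ satisfy the conditions of Theorem \ref{T3} uniformly in $j$. Plancherel's theorem and the bound $\widehat{w}(y)\ll_{w_1}U(1+U|y|)^{-3}$ give
\begin{equation}\label{Vj}
\|V_{0}\|^{2}\leq\frac{U}{2\pi},\qquad \sum_{j\neq 0}\|V_{j}\|\leq 1 .
\end{equation}
For a primitive character $\chi$ of conductor $q\asymp Q$ and a real $t$, put
\begin{equation}\label{Pi}
\Pi(\alpha)=\sum_{n}\frac{\Lambda(n)\chi(n)}{n^{1/2+it}}\widehat{w}(\log n-\alpha\LL)
=\sum_{|j|\leq 2\eps\LL+1}P(\chi;Q^{\alpha}e^{j/2},t,V_{j})+O_{U}(1).
\end{equation}
The error comes from the higher prime powers. Let $\Pi_{0}(\alpha)$ be the term $j=0$, and define
\begin{align*}
{\cal P}(\chi,t)&=2\int_{\eps}^{\lambda}g(\alpha)|\Pi_{0}(\alpha)|^{2}d\alpha,\\
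{\cal R}(\chi,t)&=\frac{|\Pi(0)|^{2}}{U\LL}+\int_{-\eps}^{\eps}|\Pi(\alpha)|^{2}d\alpha+\int_{\eps}^{\lambda}|\Pi(\alpha)-\Pi_{0}(\alpha)|^{2}d\alpha .
\end{align*}

\begin{prop}\label{detect}
For $|t|\leq Q^{\eps}$ and $I=[t,t+U)$ we have, with absolute implied constants,
\[
N_{0}'(I,\chi)\geq\bigl(2-g(0)+O(\eps)\bigr)\frac{U\LL}{2\pi}-\bigl(1+O(\eps)\bigr){\cal P}(\chi,t)+O\bigl(\eps^{-1}{\cal R}(\chi,t)\bigr).
\]
\end{prop}

\begin{proof}
Write the zeros as $\rho=1/2+iz$. By the functional equation, the multiset of the numbers $z$ is invariant under conjugation. Let $v_{z}(x)=\nu(x)^{1/2}e^{iz\LL x}$, which is a unit vector of $L^{2}(\mathbb{R})$ when $z$ is real. Consider the Hermitian operator
\[
A=\sum_{\rho}w(z-t)\,v_{z}v_{\bar z}^{*}.
\]
Its kernel is $\nu(x)^{1/2}\nu(x')^{1/2}F(x-x')$, where $F(\alpha)=\sum_{\rho}w(z-t)e^{iz\LL\alpha}$. Hence
\[
\tr A=F(0),\qquad \|A\|_{\mathrm{HS}}^{2}=\int g(\alpha)|F(\alpha)|^{2}d\alpha .
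\]
For $|\Im z|\leq 1/2$ we have $\|v_{z}\|\leq Q^{\lambda/4}$ and $|b(z)|\leq c(2/|z|)^{2M}$. If $\gamma\notin I$, then $z-t$ is at distance $\gg_{w_1}U$ from the support of $w_{1}(\cdot/U)$. Since $U$ is large, the zeros with $\gamma\notin I$ contribute $O(Q^{-2})$ to $A$ in trace norm.

Split the remaining part as $A_{1}+A_{2}$, where $A_{1}$ comes from the simple critical zeros. Then $A_{1}$ is positive semi-definite, and both its rank and its trace are at most $N_{0}'=N_{0}'(I,\chi)$. A multiple critical zero contributes an operator with at most one positive eigenvalue. So does a pair $z\neq\bar z$, whose contribution has the form $xy^{*}+yx^{*}$. Thus $A_{2}$ has at most $(N(I,\chi)-N_{0}')/2$ positive eigenvalues, and Lemma \ref{rank} gives
\begin{equation}\label{chain}
N_{0}'\geq 4\tr A-2N(I,\chi)-(1+\eps)\|A\|_{\mathrm{HS}}^{2}-o(1).
\end{equation}

By the explicit formula \cite[Theorem 5.12]{IK},
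\[
F(\alpha)=G(\alpha)-Q^{it\alpha}\bigl(\Pi(\alpha)+\overline{\Pi(-\alpha)}\bigr),\qquad
G(\alpha)=\frac{1}{2\pi}\int w(x-t)\Omega(x)Q^{ix\alpha}dx .
\]
Here $\Omega(x)=\log(q/\pi)+\Re\frac{\Gamma'}{\Gamma}(\frac14+\frac{\mathfrak{a}+ix}{2})$, and $\mathfrak{a}\in\{0,1\}$ is the parity of $\chi$. Stirling's formula, Plancherel's theorem and the inequality $g\leq g(0)$ give
\[
G(0)=(1+O(\eps))\frac{U\LL}{2\pi},\qquad \int g|G|^{2}\leq(g(0)+O(\eps))\frac{U\LL}{2\pi}.
\]
For $\alpha\geq\eps$ we have $\Pi(-\alpha)=0$, and $G(\alpha)=o(1)$ after two integrations by parts. Also $|F|$ is even. We apply $|x+y|^{2}\leq(1+\eps)|x|^{2}+(1+\eps^{-1})|y|^{2}$, with main term $G$ on $|\alpha|\leq\eps$ and with main term $\Pi_{0}$ on $\alpha>\eps$. This gives
\[
\|A\|_{\mathrm{HS}}^{2}\leq(g(0)+O(\eps))\frac{U\LL}{2\pi}+(1+\eps){\cal P}+O(\eps^{-1}{\cal R}).
\]
Finally $|\Pi(0)|\leq\eps U\LL+\eps^{-1}{\cal R}$. The proposition now follows from (\ref{chain}) and (\ref{count}).
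\end{proof}

Short sums over primes cause no difficulty. Put $\Delta_{q}(h)=\sum_{d\mid(q,h)}\mu(q/d)\varphi(d)$. For $(mn,q)=1$ we have
\begin{equation}\label{orth}
\sumf_{\chi \bmod q}\chi(m)\overline{\chi}(n)=\tfrac12\bigl(\Delta_{q}(m-n)+\Delta_{q}(m+n)\bigr),
\end{equation}
and for odd characters the second term changes sign. For $q\not\equiv 2\pmod 4$ we have $\Delta_{q}(0)=\varphi^{*}(q)\gg q(\log\log q)^{-2}$ and $\varphi^{\flat}(q)=\varphi^{*}(q)/2+O(1)$.

\begin{lem}\label{short}
For $1\leq X\leq Q^{1-\eps/2}$, formula (\ref{ms}) holds with $E(q)=0$ for all $t$, all $q\asymp Q$ with $q\not\equiv 2\pmod 4$, and either parity.
\end{lem}

\begin{proof}
Expand the square and apply (\ref{orth}). Since $\sum_{0<|h|\leq 4X}|\Delta_{q}(h)|\ll XQ^{o(1)}$, only the terms with $\Delta_{q}(0)$ matter. By the prime number theorem,
\[
\sum_{p\nmid q}|u(p)|^{2}\log^{2}p=\|V\|^{2}\log X+O((\log\LL)^{2}).\qedhere
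\]
\end{proof}

\section{Large values of sums over primes}

In this section and the next we assume that $Q^{9/10}\leq X\leq Q^{10/7}$ and $1+|t|=Q^{o(1)}$. All parameters are $Q^{O(1)}$, and $A\la B$ means $|A|\leq Q^{o(1)}B$. A term is \emph{negligible} if it is $O(Q^{-C})$ for every fixed $C$, and we omit such terms. When a rapidly decreasing function is truncated at $Q^{o(1)}$, the exponent tends to zero so slowly that the tail is negligible. We fix an even Schwartz function $\Phi\geq 0$ with $\Phi\geq 1$ on $[-10,10]$, whose transform $\widehat{\Phi}(y)=\int\Phi(x)e(-xy)dx$ is supported in $[-1,1]$.

For $Y\geq 1$ put
\[
H_{Y}(\theta)=\min_{r\geq 1}\max\bigl(r,\,Y\|r\theta\|\bigr).
\]

\begin{lem}\label{lattice}
The number of integers $1\leq c\leq A$ with $\|c\theta\|\leq A/Y$ is $\ll A^{2}/Y+A/H_{Y}(\theta)$.
\end{lem}

\begin{proof}
The parallelogram $|c|\leq A$, $|c\theta-b|\leq A/Y$ has area $4A^{2}/Y$. If it contains two independent integer points $(c,b)$, then the number of its integer points is bounded by a constant times its area. Otherwise the points with $c\geq 1$ are multiples $j(r,b)$ of a single point, and $j\leq A/\max(r,Y|r\theta-b|)\leq A/H_{Y}(\theta)$.
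\end{proof}

The next lemma is a variant of a lemma of Gallagher \cite{Ga}.

\begin{lem}\label{FM}
Let $\sigma$ be a complex measure of total variation $Q^{O(1)}$ supported on $x\asymp Y$, and let $J\geq 1$. Put $M(\tau)=\int x^{-i\tau}d\sigma$ and $F(\eta)=\int e(x\eta)d\sigma$. Then
\begin{equation}\label{FM1}
Y\int_{|\eta|\leq J/Y}|F(\eta)|^{2}d\eta\ll\int_{|\tau|\leq JQ^{o(1)}}|M(\tau)|^{2}d\tau .
\end{equation}
If $\tau$ runs over $1$-spaced points with $1+|\tau|=JQ^{o(1)}$, then
\begin{equation}\label{FM2}
\sum_{\tau}|M(\tau)|^{2}\ll Y\int_{\cal I}|F(\eta)|^{2}d\eta ,
\end{equation}
where ${\cal I}$ is a set, independent of $\sigma$, on which $1+Y|\eta|=JQ^{o(1)}$.
\end{lem}

\begin{proof}
Let $v$ be a fixed smooth function, compactly supported in $(0,\infty)$, with $v(x/Y)=1$ on the support of $\sigma$. By Fourier inversion,
\[
M(\tau)=\int F(\eta)\int v(x/Y)x^{-i\tau}e(-x\eta)\,dx\,d\eta .
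\]
Integration by parts in $x$ restricts $\eta$ to a set ${\cal I}$ as stated. So $M(\tau)=\int v(x/Y)G(x)x^{-i\tau}dx$, where $G$ is the Fourier transform of $F1_{\cal I}$. Here $\log x$ lies in an interval of bounded length. Hence $\sum_{\tau}|M(\tau)|^{2}\ll Y\int|G|^{2}$, which is (\ref{FM2}).

Similarly, by Mellin inversion, $F$ agrees on $|\eta|\leq J/Y$ with $\int v(x/Y)G_{1}(x)e(x\eta)dx/x$, where $G_{1}(x)=(2\pi)^{-1}\int_{|\tau|\leq JQ^{o(1)}}M(\tau)x^{i\tau}d\tau$. Two applications of Plancherel's theorem give (\ref{FM1}).
\end{proof}

A \emph{point} will mean a pair $(\psi,\tau)$, with $\psi$ a primitive character and $\tau$ real. A set of points is \emph{well spaced} if the numbers $\tau$ belonging to each $\psi$ are $1$-spaced. For such a set, with conductors $\ll K$ and $|\tau|\la J$, the hybrid large sieve \cite[Chapter 7]{M1} states that
\begin{equation}\label{LS}
\sum_{(\psi,\tau)}\Bigl|\sum_{n\leq Y}b_{n}\psi(n)n^{-i\tau}\Bigr|^{2}\la(K^{2}J+Y)\sum|b_{n}|^{2}.
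\end{equation}
If only one conductor occurs, then $K^{2}J$ may be replaced by $KJ$. We need an estimate for an arbitrary set of conductors when the polynomial has a smooth factor.

\begin{lem}\label{typeI}
Let $B(\psi,\tau)=\sum_{c\asymp C}\sum_{n}\gamma_{c}f(n)\psi(cn)(cn)^{-i\tau}$. Suppose that $\gamma_{c}\la C^{-1/2}$, and that $f$ is supported on $n\asymp N$ with $f^{(j)}\la N^{-1/2-j}$ for each $j$. Take a well spaced set of points with $1+|\tau|=JQ^{o(1)}$, whose conductors lie in a set ${\cal K}$ of integers $k\asymp K$. If $N\la KJ$, then
\[
\sum_{(\psi,\tau)}|B(\psi,\tau)|^{2}\la KJ|{\cal K}|+C\,(KJ|{\cal K}|)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $Y=CN$, $H=H_{Y}$ and $S(\theta)=\sum_{c,n}\gamma_{c}f(n)e(cn\theta)$, so that $\int_{0}^{1}|S|^{2}\la 1$. The sum over $n$ is $\la N^{1/2}$, and is negligible unless $\|c\theta\|\la 1/N$. Hence Lemma \ref{lattice} gives
\begin{equation}\label{ptw}
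|S(\theta)|^{2}\la C/N+Y/H(\theta)^{2}.
\end{equation}
We apply (\ref{FM2}) and express primitive characters by Gauss sums. The sum in the lemma is then
\[
\ll Y\sum_{k\in{\cal K}}\ \sums_{a \bmod k}\int_{\cal I}|S(a/k+\eta)|^{2}d\eta .
\]
Choose $J'=JQ^{o(1)}$ with $Y|\eta|\leq J'$ on ${\cal I}$, and write $\theta=a/k+\eta$.

The part with $H(\theta)>N$ is at most $\int_{0}^{1}f_{1}m$, where $f_{1}=|S|^{2}1_{H>N}$ and
\[
m(\theta)=Y\sum_{k\in{\cal K}}\sum_{a\in\mathbb{Z}}\Phi\Bigl(\frac{Y(\theta-a/k)}{J'}\Bigr)
=J'\sum_{k\in{\cal K}}k\sum_{h\equiv 0\ (k)}\widehat{\Phi}\Bigl(\frac{hJ'}{Y}\Bigr)e(h\theta).
\]
The constant term of $m$ is $\la KJ|{\cal K}|$. By the divisor bound, the rest has $L^{2}$ norm $\la(KJ|{\cal K}|Y)^{1/2}$. Since $\|f_{1}\|_{1}\la 1$ and $\|f_{1}\|_{2}\la(C/N)^{1/2}$, this part is acceptable.

Now let $H(\theta)\leq N$, so that $|S(\theta)|^{2}\la Y/H(\theta)^{2}$. Fix $k$, and write $H(\theta)=\max(r,Y|r\theta-b|)$. If $b/r=a/k$, then $k\mid r$ and $H(\theta)\geq KJQ^{-o(1)}$. These $\theta$ contribute $\la Y/(KJ)\la C$.

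Suppose instead that $ra\neq bk$ and $Z/2<H(\theta)\leq Z$. Then
\[
r\leq Z,\qquad 0<|ra-bk|\leq 2rk\max(J',Z/r)/Y .
\]
For each $r$ there are $O(rk\max(J',Z/r)/Y)$ such pairs $(a,b)$, and each pair confines $\eta$ to a set of measure $O(\min(J',Z/r)/Y)$. The total measure is $\la KJZ^{2}/Y^{2}$, so each dyadic $Z$ contributes $\la KJ$. We sum over $k$ and note that $C|{\cal K}|\ll C(KJ|{\cal K}|)^{1/2}$.
\end{proof}

For a primitive character $\psi$ modulo $k\geq 1$, put
\begin{gather*}
P(\psi,\tau)=\sum_{p}\psi(p)p^{-i\tau}u(p)\log p-1_{k=1}\int x^{-i\tau}u(x)\,dx,\\
I(k,D)=\sums_{\psi \bmod k}\int_{|\tau|\leq D/k}|P(\psi,\tau)|^{2}d\tau .
\end{gather*}
The explicit formula gives
\begin{equation}\label{zero}
|P(\psi,\tau)|^{2}\la 1+\max\{X^{2\beta-1}:\ L(\beta+i\gamma,\psi)=0,\ |\gamma-\tau|\leq Q^{o(1)}\},
\end{equation}
and this is $\la X^{3/4}$ by Theorem \ref{T4}. Let $N(\sigma,J,\psi)$ count the zeros with $\beta\geq\sigma$ and $|\gamma|\leq J$. We recall that for $K,J\geq 1$
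\begin{equation}\label{dens}
\sum_{k\leq K}\ \sums_{\psi \bmod k}N(\sigma,J,\psi)\la(K^{2}J)^{c(1-\sigma)},\qquad
\sums_{\psi \bmod k}N(\sigma,J,\psi)\la(kJ)^{c(1-\sigma)}.
\end{equation}
Here one may take $c=12/5$ for $\sigma\geq 1/2$ (Huxley \cite{Hu}), and $c=2$ for $\sigma\geq 4/5$ (Jutila \cite{Ju}).

\begin{prop}\label{mixed}
We have
\begin{align}
\sum_{k\leq D}I(k,D)&\la X^{99/100} &&\text{for } D\la X^{2/5},\label{first}\\
\sum_{k\leq D}I(k,D)^{2}&\la DX^{7/5} &&\text{for } X^{2/5}\leq D\la X^{7/10}.\label{second}
\end{align}
\end{prop}

\begin{proof}
By (\ref{zero}), (\ref{dens}) and Theorem \ref{T4}, the first sum is
\[
\la D^{2}+\max_{1/2\leq\sigma\leq 7/8}X^{2\sigma-1}D^{24(1-\sigma)/5}\la X^{99/100}.
\]

To prove (\ref{second}), replace the integral over each unit interval by the largest value of the integrand. The points with $|P(\psi,\tau)|\leq\LL$ contribute $\la D^{3}$, and those with $k=1$, $|\tau|\leq X^{1/10}$ contribute $\la X^{17/10}$. Both amounts are acceptable.

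At the other points, $P(\psi,\tau)=\sum\Lambda(n)\psi(n)n^{-i\tau}u(n)+O(1)$. We apply Heath-Brown's identity \cite{HB}, with M\"obius variables at most $(2X)^{1/10}$, then a smooth dyadic partition of each variable, and then Mellin inversion of $V$. It follows that at each point
\[
|P(\psi,\tau)|\la\prod_{i}|F_{i}(\psi,\tau')|,\qquad F_{i}(\psi,\tau')=\sum_{n\asymp N_{i}}f_{i}(n)\psi(n)n^{-i\tau'},
\]
for some $\tau'$ with $|\tau'-\tau|\la 1$ and for one of $Q^{o(1)}$ products. Each product has at most $20$ factors, $\prod N_{i}\asymp X$, and $f_{i}\la N_{i}^{-1/2}$. Unless $N_{i}\ll X^{1/10}$, the function $f_{i}$ is smooth as in Lemma \ref{typeI}.

Sort the points into $Q^{o(1)}$ classes. Within a class the product is fixed, and so are the dyadic sizes of $k\asymp K$, of $1+|\tau|\asymp J$, of $|P|$ and of each $\max(1,|F_{i}|)$. We also arrange that the shifted points $(\psi,\tau')$ are well spaced, and that all conductors which occur carry the same number of points up to a factor $2$. Note that $KJ\ll D$. By Cauchy's inequality it is enough to treat one class.

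Put $\Theta=X^{1/10}$. If (\ref{second}) is false, we may pass to a sequence $Q\to\infty$ along which one class violates it by a fixed power of $Q$, and along which all exponents to the base $\Theta$ converge. Up to factors $Q^{o(1)}$, write
\[
D=\Theta^{d},\qquad |P|^{2}=\Theta^{v},\qquad N_{i}=\Theta^{\ell_{i}},
\]
so that $4\leq d\leq 7$. Let the class contain $\Theta^{n}$ points in all, and $\Theta^{n_{1}}$ for each conductor.

Discard the factors with $\ell_{i}=0$. Replace each factor with $|F_{i}|\leq 2$ by copies of the constant $1$, to which we assign nominal lengths $\ell\in(0,1]$ adding up to $\ell_{i}$. We may then choose numbers $0\leq v_{i}\leq\ell_{i}$ with $\sum v_{i}=v$ such that $|F_{i}|^{2}\geq\Theta^{v_{i}-o(1)}$ at the shifted points. Put
\[
y_{i}=\ell_{i}-v_{i},\qquad y=\sum y_{i}=10-v .
\]
The failure of (\ref{second}) means that $n+n_{1}+2v>d+14$, that is,
\begin{equation}\label{fail}
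n+n_{1}>2y+d-6 .
\end{equation}
For a list $B$ of factors, with repetitions allowed, let $\ell_{B},v_{B},y_{B}$ be the corresponding sums. We call $\ell_{B}$ the length of $B$. Applying (\ref{LS}) to the product of the list, we get
\begin{equation}\label{mv}
n_{1}\leq y_{B}+(d-\ell_{B})^{+},\qquad n\leq y_{B}+(2d-\ell_{B})^{+}.
\end{equation}
Let ${\cal D}$ be the list, of length $20$, in which every factor occurs twice. We derive a contradiction in four steps.

\medskip\noindent
\emph{Step 1. If $B\subset{\cal D}$ and $\ell_{B}\geq 6$, then $n_{1}>y_{B}+d-\ell_{B}$.}

Otherwise the bound for $n$ in (\ref{mv}), applied to ${\cal D}\setminus B$, would give
\[
n+n_{1}\leq 2y+d-\min(\ell_{B},20-2d)\leq 2y+d-6 .
\]

\noindent
\emph{Step 2. If $\ell_{i}>1$ and $G$ is a set of other factors with $\ell_{G}\leq 4$, then $\ell_{i}+y_{G}<3$.}

The function $f_{i}$ is smooth. We have $N_{i}\la KJ$, since otherwise $F_{i}$ would be negligible by Poisson summation. (For $k=1$, recall that $|\tau|>X^{1/10}$.) Let $B$ consist of the factors outside $G$, each taken once. Lemma \ref{typeI} gives
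\[
n+v_{B}\leq\max\Bigl(d+n-n_{1},\ \ell_{B}-\ell_{i}+\frac{d+n-n_{1}}{2}\Bigr).
\]
Since $\ell_{B}\geq 6$, Step 1 rules out the first alternative. The second reads $n+n_{1}\leq 2y+d-2(\ell_{i}+y_{G})$, and the claim follows from (\ref{fail}). In particular $\ell_{i}<3$ for every $i$.

\medskip\noindent
\emph{Step 3. The case $d=6+x$ with $0\leq x\leq 1$.}

Say that $B\subset{\cal D}$ \emph{crosses at} $i\in B$ if $\ell_{B}-\ell_{i}<6\leq\ell_{B}$. In that case Step 1 and (\ref{mv}) give $\ell_{B}>d$ and $n_{1}\leq y_{B}$. We bound $n$ by means of the list ${\cal D}\setminus B$ with $i$ adjoined, which has length greater than $14$, and also by means of ${\cal D}\setminus B$ itself. Comparing with (\ref{fail}), we obtain respectively
\begin{equation}\label{cross}
y_{i}>x,\qquad \ell_{B}>8-x .
\end{equation}
Every sublist of length at least $6$ contains one which crosses. Hence no sublist of ${\cal D}$ has its length in the interval $[6,8-x]$.

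Let $\ell_{1}$ be the largest $\ell_{i}$. Then $\ell_{1}>2-x\geq 1$. Since $2\ell_{1}<6$, a list which begins with both copies of this factor can be extended until it crosses at another factor. So Step 2 and (\ref{cross}) give
\begin{equation}\label{l1}
\ell_{1}<3-x .
\end{equation}
Call a factor \emph{long} if $\ell_{i}>2-x$. Inserting a short factor in a sublist, or exchanging one long factor for another, changes the length by at most $2-x$. It therefore cannot move the length across $[6,8-x]$. Hence there is an integer $j\geq 3$ such that all sublists with $j-1$ long entries have length less than $6$, and all sublists with $j$ long entries have length greater than $8-x$. In particular every long factor has $y_{i}>x$.

Suppose that there are $l$ long factors, of total length $10-s$. Averaging over the choice of the long entries, we find
\[
\frac{j(10-s)}{l}>8-x,\qquad \frac{(j-1)(10-s)}{l}+2s<6 .
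\]
Since $j\leq 2l$, it follows that $10j/l>8-x\geq 7$ and $10(j-1)/l<6$. Thus $0.7\,l<j<0.6\,l+1$. The only solutions with $j\geq 3$ are $(l,j)=(4,3)$ and $(l,j)=(7,5)$.

In the first case $x>1/2$, and $\ell_{1}>(8-x)/3>3-x$, contrary to (\ref{l1}). In the second case $x>6/7$ and $\ell_{1}>7/5$. Let $G$ consist of two other long factors. Then $2\ell_{G}<6$ and $\ell_{1}+y_{G}>7/5+12/7>3$, contrary to Step 2.

\medskip\noindent
\emph{Step 4. The case $4\leq d<6$.}

Put $\vartheta=y/10$, so that $|P|^{2}=X^{1-\vartheta+o(1)}$. By (\ref{zero}) and Theorem \ref{T4} we have $\vartheta\geq 1/4$. Suppose first that $\vartheta\leq 3/8$. Each point is then near a zero with $\beta\geq 1-\vartheta/2-o(1)>4/5$, and (\ref{dens}) gives $n+n_{1}\leq 3d\vartheta$. This contradicts (\ref{fail}), because $(20-3d)\vartheta\geq(20-3d)/4\geq 6-d$.

Now let $\vartheta>3/8$. Choose a factor with $y_{i}\leq\vartheta\ell_{i}$. We claim that $\ell_{i}\leq 2$. If not, the other factors have total length less than $8$. They can then be divided into three sets of length at most $4$, since among four or more sets the two shortest can be merged. Step 2 gives $\vartheta(10-\ell_{i})<3(3-\ell_{i})$, which is false for $\ell_{i}>2$.

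Write $d=(j+f)\ell_{i}$, with $j$ an integer and $0\leq f<1$. We apply (\ref{mv}) to the powers of $F_{i}$ whose lengths are next to $d$ and next to $2d$. This gives
\[
n+n_{1}\leq 3d\vartheta+\ell_{i}\bigl(\xi(f)+\xi(\{2f\})\bigr),\qquad \xi(f)=\min\bigl((1-\vartheta)f,\ \vartheta(1-f)\bigr).
\]
Since $1-\vartheta\leq 2\vartheta$, we have $\xi(f)\leq\vartheta\min(2f,1-f)$. On the three ranges $f<1/2$, $1/2\leq f\leq 2/3$ and $f>2/3$, the sum $\xi(f)+\xi(\{2f\})$ is therefore at most $\vartheta$, $\vartheta(3f-1)$ and $\vartheta(3-3f)$ respectively. In all cases it is at most $\vartheta$. Hence
\[
n+n_{1}\leq(3d+2)\vartheta=2y+d-6-(3\vartheta-1)(6-d),
\]
which again contradicts (\ref{fail}).
\end{proof}

\section{The mean square for almost all moduli}

Fix a smooth even function $\Psi$ which equals $1$ on $[-4,4]$ and is supported in $[-5,5]$. For $Y\geq 1$ put
\begin{gather*}
\Gamma_{d}(\theta)=\sum_{j\neq 0}\Psi\Bigl(\frac{dj}{Y}\Bigr)e(dj\theta),\\
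\kappa_{q}(\theta)=\sum_{h}\Psi\Bigl(\frac{h}{Y}\Bigr)\Delta_{q}(h)e(h\theta)=\varphi^{*}(q)+\sum_{d\mid q}\mu(q/d)\varphi(d)\Gamma_{d}(\theta).
\end{gather*}
We have $\Gamma_{d}(\theta)\ll 1+(Y/d)(1+Y\|d\theta\|/d)^{-3}$. So Lemma \ref{lattice}, with $A=2^{i}D$ for $i\geq 1$, gives
\begin{equation}\label{triv}
\sum_{D\leq d<2D}|\Gamma_{d}(\theta)|\ll D+Y/H_{Y}(\theta).
\end{equation}
Let $c_{r}(h)$ be the Ramanujan sum. By checking prime powers one sees that
\[
\Delta_{q}(h)=\frac{1}{q}\sum_{lr=q,\ (l,r)=1}\mu(l)\varphi(r)c_{r}(h).
\]
Hence the spacing of Farey fractions gives, uniformly in $\theta$,
\begin{equation}\label{farey}
\sum_{q\leq 3Q}|\kappa_{q}(\theta)|\ll\sum_{l\leq 3Q}\frac{1}{l}\sum_{r\leq 3Q/l}\ \sums_{a \bmod r}\frac{Y}{(1+Y\|\theta-a/r\|)^{2}}\ll Q^{2}+Y\LL .
\end{equation}

The following lemma is the dilation argument mentioned in the introduction.

\begin{lem}\label{dilate}
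Let $f\in L^{1}(\mathbb{R}/\mathbb{Z})$ and $D\geq 1$. Let $K$ be a positive integer with $D'=D/K\leq Y$. Then
\[
\sum_{D\leq d<2D}\Bigl|\int_{0}^{1}f\,\Gamma_{d}\Bigr|^{2}\ll\Bigl(\frac{Y}{D'}\Bigr)^{2}\sum_{0\leq d\leq D'}m(d)^{2},\qquad
m(d)=\int_{\|d\theta\|\leq D'/Y}|f(\theta)|\,d\theta .
\]
\end{lem}

\begin{proof}
Put $R=Y/D$. Insert a smooth majorant supported on $D/2\leq d\leq 3D$, expand the square and sum over $d$. The left side is
\[
\ll D\iint|f(\theta)f(\theta')|\sum_{0<|j|,|j'|\leq 10R}\bigl(1+D\|j\theta-j'\theta'\|\bigr)^{-3}d\theta\,d\theta'.
\]
The inner sum is at most $\sum_{l\geq 1}l^{-3}n({\cal B}_{l})$. Here $n({\cal B})$ is the number of non-zero integer points of ${\cal B}$, and
\[
{\cal B}_{l}=\{(j,j',b)\in\mathbb{R}^{3}:\ |j|,|j'|\leq 10R,\ |j\theta-j'\theta'-b|\leq l/D\}.
\]
Every ray from the origin contains at least $K$ times as many non-zero integer points of $K{\cal B}_{l}$ as of ${\cal B}_{l}$. Therefore
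\[
K\,n({\cal B}_{l})\leq n(K{\cal B}_{l})\leq\sum_{j,j',b}\Phi\Bigl(\frac{j}{KR}\Bigr)\Phi\Bigl(\frac{j'}{KR}\Bigr)\Phi\Bigl(\frac{D'(j\theta-j'\theta'-b)}{l}\Bigr).
\]
We apply Poisson summation in $b$, and then in $j$ and $j'$. Since $KR=Y/D'\geq 1$, the last sum is
\[
\ll\frac{l}{D'}\Bigl(\frac{Y}{D'}\Bigr)^{2}\#\bigl\{0\leq d\leq D':\ \|d\theta\|,\|d\theta'\|\leq D'/Y\bigr\}.
\]
Summing over $l$ and integrating, we obtain the lemma.
\end{proof}

The main term comes from the singular series $\mathfrak{S}(h)=\sum_{r}\mu^{2}(r)\varphi(r)^{-2}c_{r}(h)$. Averages such as the following one appear in \cite{FG}. We use the estimate
\begin{equation}\label{Gk}
G_{k}(x):=\sum_{r\leq x,\ (r,k)=1}\frac{\mu^{2}(r)}{\varphi(r)}=\frac{\varphi(k)}{k}(\log x)^{+}+O(\log\log 3k),
\end{equation}
which is uniform in $k$ and $x$ (see \cite[Lemma 3.11]{Le}).

\begin{lem}\label{sing}
Suppose that $v^{(i)}(x)\ll(1+|x|)^{-2}$ for $i=0,1,2$. Then for $J>0$ and $d\leq 2Q$,
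\[
\sum_{j\neq 0}\mathfrak{S}(dj)v(j/J)=\frac{dJ}{\varphi(d)}\int v-v(0)(\log J)^{+}+O((\log\LL)^{2}).
\]
\end{lem}

\begin{proof}
The Euler product gives $\mathfrak{S}(dj)=\frac{d}{\varphi(d)}\sum_{(r,d)=1}\mu^{2}(r)\varphi(r)^{-2}c_{r}(j)$. Write
\[
a\sum_{j\neq 0}v(aj/J)=J\int v+\epsilon(a).
\]
By Poisson summation $\epsilon(a)=-av(0)+O(a^{2}/J)$ for $a\leq J$, and trivially $\epsilon(a)\ll J$ for $a>J$. We have
\[
\sum_{j\neq 0}c_{r}(j)v(j/J)=1_{r=1}J\int v+\sum_{al=r}\mu(l)\epsilon(a).
\]
For $r\leq J$ the last sum is $-\varphi(r)v(0)+O(r^{2}/J)$. Summed with the weight $\mu^{2}(r)\varphi(r)^{-2}$, these terms give $-v(0)G_{d}(J)+O(1)$. The corresponding terms with $r>J$ give
\[
\ll\sum_{l}\frac{1}{\varphi(l)^{2}}\sum_{a>J/l}\frac{\min(a,J)}{\varphi(a)^{2}}\ll\sum_{l}\frac{\log 2l}{\varphi(l)^{2}}\ll 1 .
\]
The lemma follows from (\ref{Gk}) and $d/\varphi(d)\ll\log\LL$.
\end{proof}

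We also recall a consequence of the evaluation of Gauss sums. If $b_{n}=0$ whenever $(n,r)>1$, then
\begin{equation}\label{gauss}
\sums_{a \bmod r}\Bigl|\sum_{n}b_{n}e\Bigl(\frac{an}{r}\Bigr)\Bigr|^{2}
=\sum_{kl=r,\ (k,l)=1}\frac{k\,\mu^{2}(l)}{\varphi(k)\varphi(l)}\ \sums_{\psi \bmod k}\Bigl|\sum_{n}b_{n}\psi(n)\Bigr|^{2}.
\end{equation}
Subtracting a constant $\mu(r)s/\varphi(r)$ inside the absolute value on the left amounts to subtracting $s$ inside the term $k=1$ on the right.

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{short} we may assume that $X\geq Q^{9/10}$. We shall prove (\ref{ms}) with
\begin{equation}\label{Esum}
\sum_{q}E(q)\la QX^{-1/200}+Q^{1/2}X^{7/20}
\end{equation}
whenever $1+|t|=Q^{o(1)}$. This saves a fixed power of $Q$. A fixed power is then also saved for $|t|\leq Q^{\delta}$ with some $\delta>0$, for otherwise a diagonal sequence would contradict (\ref{Esum}).

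Take $Y=X$ and $Z=X^{2/5}$. Put
\[
S(\theta)=\sum_{p}u(p)e(p\theta)\log p,\qquad s(\eta)=\int u(x)e(x\eta)dx,\qquad f_{\pm}(\theta)=S(\theta)\overline{S(\pm\theta)} .
\]
Note that $|s(\eta)|^{2}\la X(1+X|\eta|)^{-A}$ for every $A$. By (\ref{orth}),
\begin{equation}\label{expand}
2\sumf_{\chi \bmod q}|P(\chi;X,t,V)|^{2}=\varphi^{*}(q)\bigl(\|V\|^{2}\log X+O(1)\bigr)+\sum_{\pm}\int_{0}^{1}f_{\pm}\,(\kappa_{q}-\varphi^{*}(q)).
\end{equation}
Here we have dropped the condition $p\nmid q$, at a cost $\la 1+Q/X$. For odd characters the term $f_{-}$ changes sign, which makes no difference below.

Let $\mathfrak{M}$ be the set where $H_{X}\leq Z$, and let $\mathfrak{m}$ be its complement in $\mathbb{R}/\mathbb{Z}$. Thus $\mathfrak{M}$ is the disjoint union of the arcs $|\theta-a/r|\leq Z/(rX)$ with $r\leq Z$ and $(a,r)=1$. Define
\[
f_{\pm}^{\sharp}(\theta)=\sum_{r\leq Z}\frac{\mu^{2}(r)}{\varphi(r)^{2}}\sum_{a\in\mathbb{Z},\ (a,r)=1}s(\theta-a/r)\,\overline{s(\pm(\theta-a/r))}.
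\]
Omitting the sign, we write
\[
f=f^{\sharp}+(f-f^{\sharp})1_{\mathfrak{M}}-f^{\sharp}1_{\mathfrak{m}}+f1_{\mathfrak{m}} .
\]
The contributions of the last three terms to (\ref{expand}) are placed in $E(q)$. We estimate their absolute values, summed over $q$. We shall use the following consequence of (\ref{gauss}) and (\ref{FM1}): for $r\leq D<X/2$,
\begin{equation}\label{arc}
\sums_{a \bmod r}\int_{|\eta|\leq D/(rX)}\Bigl|S\Bigl(\frac ar+\eta\Bigr)-\frac{\mu(r)}{\varphi(r)}s(\eta)\Bigr|^{2}d\eta
\la\frac{1}{X}\sum_{kl=r}\frac{I(k,DQ^{o(1)})}{l}.
\end{equation}

\medskip\noindent
\emph{The second and third terms.}
On each arc of $\mathfrak{M}$, all terms of $f^{\sharp}$ but one are negligible. So (\ref{arc}) with $D=Z$, (\ref{first}) and Cauchy's inequality give $\int_{\mathfrak{M}}|f-f^{\sharp}|\la X^{-1/200}$. By (\ref{farey}) the second term contributes $\la Q^{2}X^{-1/200}$.

On $\mathfrak{m}$ we have $f^{\sharp}\la X/Z^{2}$, while $\|f^{\sharp}\|_{1}\la 1$. Hence $\|f^{\sharp}1_{\mathfrak{m}}\|_{2}\la X^{1/10}$. Since $\sum_{q\leq 2Q}|\Delta_{q}(h)|\la Q$ for $0<|h|\leq 5X$, Parseval's identity shows that the third term contributes $\la QX^{3/5}$.

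\medskip\noindent
\emph{The fourth term.}
This contributes at most $2Q\sum_{d\leq 2Q}|\int_{\mathfrak{m}}f\,\Gamma_{d}|$. By (\ref{triv}), the part $d<X^{7/10}$ of this sum over $d$ is $\la X^{7/10}$. For each dyadic range with $D\geq X^{7/10}$, we apply Lemma \ref{dilate} to $f1_{\mathfrak{m}}$ with $K=\lfloor DX^{-7/10}\rfloor$, so that $D'\asymp X^{7/10}$. The sets of integration are symmetric, so we may replace $|f_{\pm}|$ by $|S|^{2}$ in $m(d)$.

Let $1\leq d\leq D'$, $\theta\in\mathfrak{m}$ and $\|d\theta\|\leq D'/X$. We can write $d=cr$ and $\theta=a/r+\eta$, with $(a,r)=1$ and $|\eta|\leq D'/(crX)$. Since $\theta\in\mathfrak{m}$,
\[
Z<\max(r,Xr|\eta|)\leq D'/c .
\]
The integral of $|s(\eta)|^{2}/\varphi(r)$ over such $\eta$ is $\la 1/Z$. Hence (\ref{arc}) gives
\[
m(d)\la\frac{1}{Z}+\frac{1}{X}\sum_{ckl=d,\ c\leq D'/Z}\frac{I(k,Q^{o(1)}D'/c)}{l}.
\]
By the divisor bound and (\ref{second}),
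\[
\sum_{0\leq d\leq D'}m(d)^{2}\la 1+\frac{D'}{Z^{2}}+\frac{1}{X^{2}}\sum_{c\leq D'/Z}\frac{D'}{c}X^{7/5}\la X^{1/10}.
\]
Lemma \ref{dilate} now yields
\[
\sum_{D\leq d<2D}\Bigl|\int_{\mathfrak{m}}f\,\Gamma_{d}\Bigr|^{2}\la X^{7/10}.
\]
So the fourth term contributes $\la Q^{3/2}X^{7/20}$. On dividing the three contributions by $\varphi^{\flat}(q)$, we obtain (\ref{Esum}).

\medskip\noindent
\emph{The first term.}
The $h$-th Fourier coefficient of $f_{\pm}^{\sharp}$ is $w_{\pm}(h)$ times the part $r\leq Z$ of $\mathfrak{S}(h)$, where
\[
w_{\pm}(h)=\int u(h\pm x)\overline{u(x)}\,dx .
\]
For $h\neq 0$ the tail of the singular series is $\la 1/Z$. So we may complete the series, at a cost $\la X/Z\leq Q^{6/7}$ for each $q$.

In the integral for $w_{+}(Xy)$ replace $x$ by $Xx$. The phase becomes $-t\log(1+y/x)$. Its $x$-derivatives are $O(|ty|)$, and the first of them is $\asymp|ty|$. Each differentiation in $y$ costs a factor $O(1+|t|)$. Integration by parts thus shows that $v(y)=w_{+}(Xy/(1+|t|))$ satisfies the hypothesis of Lemma \ref{sing}, uniformly in $t$, and $v(0)=\|V\|^{2}$. In the integral for $w_{-}(h)$ replace $x$ by $hx$. The phase becomes independent of $h$, so $v(y)=w_{-}(Xy)$ also satisfies the hypothesis, with $v(0)=0$.

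By Lemma \ref{sing}, the two functions $f_{\pm}^{\sharp}$ together contribute
\[
\sum_{d\mid q}\mu(q/d)\varphi(d)\Bigl\{\frac{1}{\varphi(d)}\int(w_{+}+w_{-})-\|V\|^{2}\Bigl(\log\frac{X}{d(1+|t|)}\Bigr)^{+}+O((\log\LL)^{2})\Bigr\}
\]
to (\ref{expand}). The integrals cancel, because $\sum_{d\mid q}\mu(q/d)=0$. Replacing $d$ by $q$ in the logarithm changes it by at most $\log(q/d)$. The contribution is therefore
\[
-\varphi^{*}(q)\|V\|^{2}\Bigl(\log\frac{X}{q(1+|t|)}\Bigr)^{+}+O\bigl(q(\log\LL)^{3}\bigr).
\]
Substituting this into (\ref{expand}), we obtain (\ref{ms}).
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We return to the notation of Section 2, and put
\[
C(\nu)=2-g(0)-\int g(\alpha)\min(|\alpha|,1)\,d\alpha .
\]

\begin{proof}[Proof of Theorem \ref{T1}]
It is enough to consider $Q\leq q\leq 2Q$ with $q\not\equiv 2\pmod 4$. Take $\lambda=10/7-2\eps$. For $\alpha\leq\lambda$, the sums in (\ref{Pi}) have length at most $Q^{10/7-\eps/2}$. Let $\delta_{1}$ be the constant of Theorem \ref{T3} for this exponent, and put $\delta=\min(\eps,\delta_{1})/3$.

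We apply Theorem \ref{T3} with $X=Q^{\alpha}e^{j/2}$ and $V=(1+j^{2})V_{j}$; the sums with $X<1$ are empty. Add the value of $E(q)$ at $\alpha=0$ to its integral over $-\eps\leq\alpha\leq\lambda$, and sum over $j$ and over all $t\in U\mathbb{Z}$ with $|t|\leq 2Q^{\delta}$. The sum of the resulting quantity over $q$ is $\ll\LL Q^{1+\delta-\delta_{1}}$. So this quantity is at most $1$ for all but $O(Q^{1-\delta})$ moduli.

Fix such a modulus, and let $\EE$ denote the average over its primitive characters of the given parity. By (\ref{ms}), (\ref{Vj}), (\ref{Pi}) and Minkowski's inequality, we have for each of these $t$
\begin{equation}\label{means}
\EE\,{\cal P}(\chi,t)\leq\frac{U\LL}{2\pi}\Bigl(\int g(\alpha)\min(|\alpha|,1)d\alpha+O(\eps)\Bigr),\qquad
\EE\,{\cal R}(\chi,t)\ll\eps^{2}U\LL+\LL\ll\eps^{2}U\LL .
\end{equation}
Proposition \ref{detect} gives
\[
\EE\,N_{0}'([t,t+U),\chi)\geq\bigl(C(\nu)+O(\eps)\bigr)\frac{U\LL}{2\pi}.
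\]
An interval $I\subset[-q^{\delta},q^{\delta}]$ of length at least $T_{0}=U/\eps$ is a union of such intervals, apart from two pieces of length at most $U$. By (\ref{count}) we obtain $\EE N_{0}'(I,\chi)\geq(C(\nu)+O(\eps))\,\EE N(I,\chi)$.

We choose $\nu(x)=\lambda^{-1}(7/6-2x^{2}/\lambda^{2})$ for $|x|\leq\lambda/2$. Then
\[
\lambda\,g(\lambda s)=\frac{46}{45}-\frac{4}{9}s-2s^{2}+\frac{14}{9}s^{3}-\frac{2}{15}s^{5}\qquad(0\leq s\leq 1),
\]
and consequently
\[
C(\nu)=1-\frac{4}{27\lambda^{2}}-\frac{1}{3\lambda^{3}}+\frac{7}{45\lambda^{4}}-\frac{2}{315\lambda^{6}} .
\]
At $\lambda=10/7$ this equals $0.84967\ldots$. A sufficiently small fixed $\eps$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again we may restrict to conductors in $[Q,2Q]$. Fix a smooth $\omega\geq 0$, supported in $[1/2,3]$, with $\omega\geq 1$ on $[1,2]$. Now let $\EE$ denote the average over all primitive characters, weighted by $\omega(q/Q)$.

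Take $\lambda=1-2\eps$. Then (\ref{means}) holds for all $t$ by Lemma \ref{short}. Let $\sigma(\alpha)$ be the sum of the squared moduli of the coefficients of $\Pi_{0}(\alpha)$. The same lemma gives $\EE|\Pi_{0}(\alpha)|^{2}=\sigma(\alpha)+o(\LL)$. If $\eps\leq\alpha,\alpha'\leq\lambda$ and $|\alpha-\alpha'|>2/\LL$, then $\Pi_{0}(\alpha)$ and $\Pi_{0}(\alpha')$ involve disjoint sets of primes. So Lemma \ref{fourth} of the Appendix gives
\[
\EE\,|\Pi_{0}(\alpha)\Pi_{0}(\alpha')|^{2}\leq\sigma(\alpha)\sigma(\alpha')+o(\LL^{2}).
\]
For the other pairs $(\alpha,\alpha')$ it gives $O_{U}(\LL^{2})$. Hence ${\cal P}(\chi,t)$ has variance $o(\LL^{2})$, uniformly in $t$. It follows that
\[
{\cal E}(\chi,t)=|{\cal P}(\chi,t)-\EE\,{\cal P}(\chi,t)|+\eps^{-1}{\cal R}(\chi,t)
\]
has mean $O(\eps U\LL)$.

Average ${\cal E}(\chi,t)$ over those $t\in U\mathbb{Z}$ with $[t,t+U)\subset I$. By Markov's inequality, this average is at most $\eps^{1/2}U\LL$ for all but $O(\eps^{1/2}Q^{2})$ characters. For the remaining characters, Proposition \ref{detect}, (\ref{means}) and (\ref{count}) give
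\[
N_{0}'(I,\chi)\geq\bigl(C(\nu)+O(\eps^{1/2})\bigr)N(I,\chi).
\]
We take $\nu(x)$ proportional to $\cos(\sqrt{2}\,x)$ on $|x|\leq\lambda/2$, which is the choice of Montgomery and Taylor. As $\eps\to 0$,
\[
C(\nu)\to\frac32-\frac{1}{\sqrt2}\cot\frac{1}{\sqrt2}=0.6725007\ldots
\]
(see \cite[Section 5]{AF}). Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Appendix. A fourth moment}

The proof of Theorem \ref{T2} required a large sieve inequality with the sharp constant. The following lemma is in the spirit of the asymptotic large sieve \cite{CIS1}. The last step of its proof is an amplification which goes back to Bombieri and Davenport \cite{BD} and to Gallagher \cite{Ga}.

\begin{lem}\label{fourth}
Let $Q^{\eps}\leq X,X'\leq Q^{1-\eps}$, and write $P(\chi;X,t,V)P(\chi;X',t,V)=\sum b_{n}\chi(n)$. Let $\EE$ be as in the proof of Theorem \ref{T2}. Then, uniformly in $X$, $X'$ and $t$,
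\[
\EE\Bigl|\sum b_{n}\chi(n)\Bigr|^{2}\leq(1+o(1))\sum|b_{n}|^{2}+o(1).
\]
\end{lem}

\begin{proof}
Put $Y=XX'$ and
\[
S(\theta)=\sum b_{n}e(n\theta),\qquad \kappa=\sum_{q}\omega(q/Q)\kappa_{q},\qquad \kappa_{0}=\sum_{q}\omega(q/Q)\varphi^{*}(q)\asymp Q^{2}.
\]
We have $b_{n}\la Y^{-1/2}$. So the terms with $(mn,q)>1$ in $\sum b_{m}\overline{b_{n}}\Delta_{q}(m-n)$ contribute $\la(Y+Q)/\min(X,X')\ll Q^{1-\eps}$. By orthogonality, the mean value in the lemma is therefore
\[
\frac{1}{\kappa_{0}}\int_{0}^{1}|S|^{2}\kappa+o(1).
\]
Fix $0<\eps_{1}<\eps/4$. Put $K=Q^{\eps_{1}}$, $R=Y/Q$ and $H=H_{Y}(\theta)$. We distinguish three ranges of $H$.

Let $H>KR$. We have
\[
\kappa(\theta)-\kappa_{0}=\sum_{c,d}\mu(c)\,\omega\Bigl(\frac{cd}{Q}\Bigr)\,d\,\Gamma_{d}(\theta)\sum_{l\mid d}\frac{\mu(l)}{l}.
\]
By (\ref{triv}), the terms with $\max(c,l)>K^{1/4}$ contribute $\la Q^{2}K^{-1/4}$. In the other terms write $d=ld'$. The variable $j$ in $\Gamma_{d}$ satisfies $|lj|\ll K^{1/2}R$. Hence $|lj|<H$, and so $\|lj\theta\|\geq H/Y>K/Q$. The sum over $d'$ is smooth and has length $\gg QK^{-1/2}$, so it is negligible. Thus $\kappa=(1+o(1))\kappa_{0}$ in this range.

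Let $H\leq R/K$. Then $|\theta-a/r|\leq 1/(rKQ)$ for some $r\leq R/K$. Every other fraction with denominator at most $3Q$ is at distance $\gg 1/(rQ)\geq K/Y$ from $\theta$. So the middle expression of (\ref{farey}) is $\ll Q^{2}/K+Y\LL$, and $\kappa=o(\kappa_{0})$.

In the remaining range we have $\kappa\ll\kappa_{0}$ by (\ref{farey}), and we must bound the integral of $|S|^{2}$. Put ${\cal M}(Z)=\int_{H\leq Z}|S|^{2}$ and $Z_{0}=RQ^{\eps/2}$. Then $Z_{0}\leq Q^{-\eps/2}\min(X,X')$. Hence for $Z\leq Z_{0}$ the arcs which make up the set $H\leq Z$ are disjoint, and (\ref{gauss}) applies to every $r\leq Z$. It gives
\[
{\cal M}(Z)=\sum_{k}\int\frac{k}{\varphi(k)}\,G_{k}\Bigl(\frac{Z}{k\max(1,Y|\eta|)}\Bigr)\sums_{\psi \bmod k}\Bigl|\sum_{n}b_{n}\psi(n)e(n\eta)\Bigr|^{2}d\eta .
\]
Consider a pair $(k,\eta)$ which occurs in ${\cal M}(KR)$. By (\ref{Gk}), its weight in ${\cal M}(KR)-{\cal M}(R/K)$ is $\ll\eps_{1}\LL$, while its weight in ${\cal M}(Z_{0})$ is $\gg\eps\LL$. Therefore
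\[
{\cal M}(KR)-{\cal M}(R/K)\ll\frac{\eps_{1}}{\eps}{\cal M}(Z_{0})\leq\frac{\eps_{1}}{\eps}\sum|b_{n}|^{2}.
\]
Since $\eps_{1}$ is arbitrary, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L. Alp\"oge, R. Furman, \emph{More than two thirds of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2608.13637.

\bibitem{BD} E. Bombieri, H. Davenport, \emph{On the large sieve method}, in: Number Theory and Analysis (Papers in Honor of Edmund Landau), Plenum, New York, 1969, 9--22.

\bibitem{CLLR} V. Chandee, Y. Lee, S.-C. Liu, M. Radziwi\l\l, \emph{Simple zeros of primitive Dirichlet $L$-functions and the asymptotic large sieve}, Q. J. Math. 65 (2014), 63--87.

\bibitem{CGL} A. Chirre, F. Gon\c{c}alves, D. de Laat, \emph{Pair correlation estimates for the zeros of the zeta function via semidefinite programming}, Adv. Math. 361 (2020), 106926.

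\bibitem{Co} J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. Reine Angew. Math. 399 (1989), 1--26.

\bibitem{CIS1} J. B. Conrey, H. Iwaniec, K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.

\bibitem{CIS2} J. B. Conrey, H. Iwaniec, K. Soundararajan, \emph{Critical zeros of Dirichlet $L$-functions}, J. Reine Angew. Math. 681 (2013), 175--198.

\bibitem{FG} J. B. Friedlander, D. A. Goldston, \emph{Variance of distribution of primes in residue classes}, Quart. J. Math. Oxford (2) 47 (1996), 313--336.

\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970), 329--339.

\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.

\bibitem{HY} Z. Hua, X. Yang, \emph{Simple and distinct zeros in a prime-modulus Dirichlet family from near-microscopic to polylogarithmic heights}, arXiv:2608.16034.

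\bibitem{Hu} M. N. Huxley, \emph{Large values of Dirichlet polynomials, III}, Acta Arith. 26 (1975), 435--444.

\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Ju} M. Jutila, \emph{On Linnik's constant}, Math. Scand. 41 (1977), 45--62.

\bibitem{Kn} K. M. Knausg\aa rd, \emph{More than 83.9\% of the zeros of the Riemann zeta function are distinct and more than 67.35\% are simple and on the critical line}, arXiv:2610.08965.

\bibitem{La} Y. Lamzouri, \emph{A new proof that more than $2/3$ of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2609.02882.

\bibitem{Le} N. Levinson, \emph{More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$}, Adv. Math. 13 (1974), 383--436.

\bibitem{Li} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

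\bibitem{M1} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{M2} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24 (1973), 181--193.

\bibitem{Op} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Se} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid. Akad. Oslo I (1942), no. 10, 1--59.

\bibitem{So1} K. Sono, \emph{A note on simple zeros of primitive Dirichlet $L$-functions}, Bull. Aust. Math. Soc. 93 (2016), 19--30.

\bibitem{So2} K. Sono, \emph{Zeros of Dirichlet $L$-functions on the critical line}, arXiv preprint, May 2021.

\bibitem{Xu} Y. Xu, \emph{Simple zeros of the Riemann zeta-function: a local multiplicity test and long mixed moments}, arXiv:2611.34546.

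\end{thebibliography}

\end{document}
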